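\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\cO{\mathcal O}
\def\cW{\mathcal W}
\def\cQ{\mathcal Q}
\def\PG{{\rm PG}}
\def\SL{{\rm SL}}
\def\F{{\mathbb F}}
\def\l{\lambda}

\begin{document}

\title{On the degree of an ovoid of $\PG(3,q)$, $q$ even}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\renewcommand{\thefootnote}{}\footnote{\emph{Mathematics Subject Classification (2020):} Primary 51E20. Secondary 51E21; 05B25; 11T06.}}

\begin{abstract}
In $\PG(3,q)$, $q=2^n$, an ovoid $\cO$ with one point removed is the graph of a polynomial $f\in\F_q[x,y]$. We prove that either $\cO$ is an elliptic quadric, or
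\[
\frac qm\le\deg f\le\frac{q-2}{m-1}
\]
for some power of two $m$ with $2\le m\le\sqrt{q/2}$. If $m\ge4$, then moreover $f=xy+h_0^{2m}+x^2h_1^{2m}+y^2h_2^{2m}$ for some polynomials $h_0,h_1,h_2$. From this we obtain the classification of the ovoids with $\deg f\le q^{2/3}$, $q\ge16$: they are the elliptic quadrics and the Tits ovoids.
\end{abstract}

\section{Introduction}

Let $q>2$ be a prime power. An {\em ovoid} of $\PG(3,q)$ is a set of $q^2+1$ points no three of which are collinear. If $q$ is odd, the elliptic quadrics are the only examples \cite{Ba,Pa}. If $q=2^n$, one further family is known \cite{Ti}. It exists when $n\ge3$ is odd, and its members, the {\em Tits ovoids}, are projectively equivalent to
\begin{align}
\{(1,x,y,xy+x^{\sigma+2}+y^{\sigma})\mid x,y\in\F_q\}\cup\{(0,0,0,1)\},\qquad \sigma=\sqrt{2q}.\label{tits}
\end{align}
Whether other ovoids exist is one of the oldest open questions in Galois geometry. For background see \cite[Chapter 16]{Hi}.

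For $q$ even, the $(q+1)$-arcs and the ovoids of $\PG(3,q)$ are tied to the same geometry: in both cases the tangent lines are generators of a symplectic polar space $\cW(3,q)$. The arcs are well understood. They are classified \cite[Chapter 21]{Hi}, and Ceria and Pavese \cite{CP} used $\cW(3,q)$ to find the orbits of their stabilizer on points, lines and planes. The maximum size of an arc in even characteristic is now known in every dimension \cite{CH}. Ovoids, by contrast, have been classified only for $q\le64$ \cite{Ba,Pa,Fe,OP,OPR,Pe}. For arbitrary even $q$ there are characterizations by plane sections, such as those of Penttila and Praeger \cite{PP} and of Brown \cite{Br}.

Another approach is to bound the degree of a defining polynomial. Caullery and Schmidt \cite{CS} classified the hyperovals whose o-polynomial has degree less than $\frac12q^{1/4}$. The closest work to ours is that of Bartoli and Durante \cite{BD}, who classified the ovoids of the quadric $\cQ(4,q)$ given by a polynomial of degree less than $(q/6.3)^{3/13}-1$. Their polynomial comes from a different choice of coordinates, so neither their theorem nor ours contains the other. Both papers rest on estimates for the number of rational points of a variety, and both ranges end far below the degree $\sqrt{2q}+2$ of \eqref{tits}.

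From now on $q=2^n\ge4$. In Section~\ref{sec:prel} we write an ovoid $\cO$, with one point removed, as the graph of a polynomial $f(x,y)$. In Section~\ref{sec:degree} we prove a restriction that holds for every ovoid and every choice of the point. Unless $\cO$ is a quadric, $\deg f$ lies in one of the intervals $[q/m,(q-2)/(m-1)]$, where $m\le\sqrt{q/2}$ is a power of two, and for $m\ge4$ the polynomial $f$ has a very special form (Theorem~\ref{main}). In Section~\ref{sec:low} we deduce that, for $q\ge16$, an ovoid with $\deg f\le q^{2/3}$ at a single point is an elliptic quadric or a Tits ovoid (Theorem~\ref{class}). To our knowledge this is the first classification by degree whose range includes the Tits ovoids. The complete classification of ovoids remains open, since degrees above $q^{2/3}$ inside these intervals are not excluded.

No point counting is used. We start from Glynn's conditions on the coefficients of an o-polynomial \cite{Gl}, applied to all plane sections through one point. Such conditions were turned into degree bounds for ovoids of $\cQ(4,p)$, $p$ prime, by Ball, Govaerts and Storme \cite{BGS}. The new ingredient is that, in characteristic two, a plane section depends on its slope $\l^2$ through a single term that is odd in $\l$. This lets us pass from conditions valid for $\l\in\F_q$ to polynomial identities, and then isolate the derivatives of $f$ one at a time.

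\section{Preliminaries}\label{sec:prel}

We write $a\preceq b$ if the powers of two in the binary expansion of $a$ all occur in that of $b$. Equivalently, $\binom ba$ is odd. We denote by $\partial^{(a,b)}$ the Hasse derivative of order $a$ in $x$ and $b$ in $y$, and we put $h_x=\partial^{(1,0)}h$, $h_y=\partial^{(0,1)}h$, $h_{xy}=\partial^{(1,1)}h$. For a polynomial $F$ in $t$, we denote by $[t^N]F$ the coefficient of $t^N$ and by $F^{(i)}$ the $i$-th Hasse derivative in $t$, and we put $F'=F^{(1)}$. Thus $[t^l]F^{(i)}=\binom{l+i}{i}[t^{l+i}]F$. The zero polynomial has degree $-\infty$.

\begin{lemma}\label{digits}
Let $K$ be a power of two. If $a,b<2K$ and $a+b\ge K$, then there are $a'\preceq a$ and $b'\preceq b$ with $a'+b'=K$.
\end{lemma}
\begin{proof}
Add the powers of two occurring in $a$ and in $b$ in non-increasing order. Each partial sum is a multiple of the next summand, and so is $K$. Hence some partial sum equals $K$.
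\end{proof}

Let $\cO$ be an ovoid of $\PG(3,q)$. By a theorem of Segre \cite{Se}, there is a symplectic polar space $\cW(3,q)$ whose generators meet $\cO$ in exactly one point, whereas every other line meets $\cO$ in $0$ or $2$ points. Fix a point of $\cO$. Choose coordinates so that this point is $U_4=(0,0,0,1)$ and $\cW(3,q)$ is defined by the form
\[
X_1Y_4+X_2Y_3+X_3Y_2+X_4Y_1 .
\]
The plane $X_1=0$ meets $\cO$ only in $U_4$, and the lines through $U_4$ outside this plane are secant. Therefore
\[
\cO=\{(1,x,y,f(x,y))\mid x,y\in\F_q\}\cup\{U_4\}
\]
for a unique {\em reduced} polynomial $f$, that is, one of degree less than $q$ in each variable. Let $h$ be the reduced polynomial such that $f=xy+h^2$ on $\F_q^2$, let $e$ be its total degree, and set
\begin{align}
H=z+\l t+h(x+t,\,y+\l^2t)\in\F_q[x,y,z,\l][t].\label{H}
\end{align}
A {\em specialization} of a polynomial in $\F_q[x,y,z,\l][t]$ is obtained by giving $x,y,z,\l$ values in $\F_q$. The following properties of $H$ are used throughout.
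\begin{itemize}
\item[(H1)] If $e\ge1$, then $[t^N]H^j$ has degree at most $2N$ in $\l$ and total degree at most $je-N$ in $x,y,z$.
\item[(H2)] If $N\ge2$, then $[t^N]H=\sum_b\l^{2b}\,\partial^{(N-b,b)}h$. Hence $H^{(N)}=0$ if and only if all Hasse derivatives of $h$ of total order $N$ are zero.
\item[(H3)] If $\nu$ is a power of two, the only term of $H^{\nu-1}$ in which the exponent of $\l$ is $\equiv-1\pmod\nu$ is $(\l t)^{\nu-1}$.
\end{itemize}
To see (H3), write $H=\l t+E$, where $E$ involves only even powers of $\l$. Then
\[
H^{\nu-1}=\prod_{2^i<\nu}\big((\l t)^{2^i}+E^{2^i}\big),
\]
and the congruence forces the choice of $(\l t)^{2^i}$ successively for $i=0,1,\dots$

The next lemma is Glynn's criterion \cite{Gl} for the plane sections through $U_4$, in the form that we need.

\begin{lemma}\label{glynn}
Every specialization of $H$ permutes $\F_q$. If $1\le j\le q-2$, $q/2\le N\le q-1$ and $\lfloor j/2\rfloor\preceq N$, then
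\[
\sum_{k\ge0}[t^{N+k(q-1)}]H^j=0\qquad\mbox{for all }x,y,z,\l\in\F_q .
\]
\end{lemma}
\begin{proof}
For $w,c\in\F_q$, consider the line joining $(1,x,y,w)$ and $(0,1,\l^2,y+\l^2x+c)$. It is a generator if and only if $c=0$. Its points on $\cO$ correspond to the solutions $t\in\F_q$ of
\[
H(t)^2+ct=w+xy+z^2 .
\]
Hence $t\mapsto H(t)^2+ct$ is bijective if $c=0$ and two-to-one if $c\ne0$.

We claim that $\sum_{t\in\F_q}H(t)^jt^{q-1-N}=0$. If $N=q-1$, this holds because $H$ is a permutation. Otherwise put $i=2(q-1-N)$. Then $0<i<q-1$, and $i$ and $j$ have no binary digit in common, so $i+j\le q-1$ and $\binom{i+j}{i}$ is odd. The polynomial $\sum_t(H(t)^2+ct)^{i+j}$ in $c$ vanishes on $\F_q\setminus\{0\}$, so it is a scalar multiple of $c^{q-1}+1$. Its coefficient of $c^i$ gives $\sum_tH(t)^{2j}t^i=0$, and the claim follows on taking square roots. Finally, $\sum_tt^r$ equals $1$ if $r$ is a positive multiple of $q-1$, and $0$ otherwise.
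\end{proof}

The passage from lines to total degree in the next proof is standard, see \cite{FS}.

\begin{lemma}\label{half}
We have $e<q/2$. Hence $f=xy+h^2$ as polynomials and $\deg f=\max\{2,2e\}$. If $e\le1$, then $\cO$ is an elliptic quadric.
\end{lemma}
\begin{proof}
By Lemma~\ref{glynn} with $j=1$ and $N=q/2$, the reduced polynomial
\[
\sum_{a+b\in\{q/2,\;3q/2-1\}}v_1^av_2^b\,\partial^{(a,b)}h(x,y)
\]
vanishes at all points of $\F_q^4$ with $v_1=1$. By homogeneity it vanishes whenever $v_1\ne0$, and by interchanging $x$ and $y$ also whenever $v_2\neq 0$. It clearly vanishes when $v_1=v_2=0$, so it is zero. Thus all derivatives of $h$ of order $q/2$ are zero, and Lemma~\ref{digits} gives $e<q/2$.

If $e\le1$, then $f$ is quadratic. Its quadratic part is anisotropic, because $\cO$ has no three collinear points, so $\cO$ is an elliptic quadric.
\end{proof}

A change of coordinates preserving $U_4$ and $\cW(3,q)$ acts affinely on $(x,y)$, multiplies $f$ by a non-zero scalar and adds an affine function to it. Hence $\deg f$ depends only on $\cO$ and the chosen point. We call it the {\em degree of $\cO$} at that point.

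\section{The degree of an ovoid}\label{sec:degree}

In this section $e\ge2$. Let $B$ be the power of two with $B\le e<2B$, and put
\[
m=\frac{q}{2B},\qquad \Delta=2B-e .
\]
By Lemma~\ref{half}, $m\ge2$. Note that
\begin{align}
q/2\le me,\qquad me+m\Delta=q,\qquad (m-1)e<q-1.\label{num}
\end{align}
We call $\l\in\F_q$ {\em regular} if the leading form of $h$ does not vanish at $(1,\l^2)$. There are at least $q-e$ regular elements, and a specialization of $H$ with $\l$ regular has degree $e$. Until Theorem~\ref{main} we assume that $m\ge4$.

\subsection{The partial derivatives of $h$}

\begin{lemma}\label{small}
The following hold.
\begin{enumerate}
\item[1)] If $M$ is a power of two with $1\le M\le m/4$, then $\deg_tH^{(M)}<2M\Delta$.
\item[2)] $\deg_t\,(H^{m/2-1})^{(m/2-1)}<m\Delta/2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $\nu=m/(4M)$, $j=m/2+2\nu-1$ and $L=(j-1)/2=\nu M+\nu-1$, and let $G=(H^{2\nu-1})^{(L)}$. Since $L<m/2$, we have $(H^j)^{(L)}=H^{m/2}G$. Since $j\le m-1$, we have $\deg_tH^j<q-1$ by \eqref{num}. Lemma~\ref{glynn} then shows that every specialization of $H^{m/2}G$ has degree less than $q/2$. So, if $\l$ is regular, the specialization of $G$ has degree less than $q/2-me/2=m\Delta/2$.

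By (H1), the coefficients of $G$ have degree less than $q$ in $x,y,z$. Their degree in $\l$ is at most $2(2\nu-1)e\le(m-2)e<q-e$. It follows that $\deg_tG<m\Delta/2$. For $M=1$ this is {\em 2)}.

Now write $H^{2\nu-1}=H^\nu H^{\nu-1}$. By (H3), the terms of $G$ in which the exponent of $\l$ is $\equiv-1\pmod\nu$ add up to
\[
\l^{\nu-1}\,(t^{\nu-1}H^\nu)^{(L)}=\l^{\nu-1}\,(H^{(M)})^\nu .
\]
Hence $\nu\deg_tH^{(M)}<m\Delta/2$, which is {\em 1)}.
\end{proof}

We say that a polynomial in $t$ {\em has the gap} if its coefficient of $t^l$ is zero whenever $me\le l<q$. By \eqref{num},
\begin{align}
\mbox{if $H^mF$ has the gap and $\deg_tF<m\Delta$, then $F=0$.}\label{gap}
\end{align}
The same is true for specializations with $\l$ regular.

\begin{lemma}\label{key}
Let $j$ be odd, with $m<j<2m$, and put $G_j=(H^{j-m})^{((j-1)/2)}$.
\begin{enumerate}
\item[1)] Every specialization of $H^mG_j$ has the gap.
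\item[2)] If $j\equiv1\pmod4$, then $H^mG_j$ itself has the gap.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $L=(j-1)/2$. Since $L<m$, we have $H^mG_j=(H^j)^{(L)}$. So it is enough to consider the coefficients $T_N=[t^N]H^j$ with $me\le N<q$ and $L\preceq N$. For these, $je-N\le(m-1)e<q-1$. Hence the sum in Lemma~\ref{glynn} reduces to $T_N$, and {\em 1)} follows.

Assume that $j\equiv1\pmod4$, so that $L$ is even. Since $\partial H/\partial\l=t$, for $N$ even we have
\[
\partial T_N/\partial\l=[t^{N-1}]H^{j-1}=0,
\]
because $H^{j-1}$ is a square. Thus $T_N$ is a polynomial in $\l^2$, of degree at most $N<q$ in $\l^2$ by (H1). It also has degree less than $q$ in $x,y,z$, and it vanishes on $\F_q^4$. Therefore $T_N=0$.

If $N$ is odd, then $N-1$ satisfies the same hypotheses as $N$, and
\[
T_N=\Big(\frac{\partial}{\partial x}+\l^2\frac{\partial}{\partial y}+\l\frac{\partial}{\partial z}\Big)T_{N-1}=0 .\qedhere
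\]
\end{proof}

\begin{prop}\label{powers}
We have $H^{(M)}=0$ for every power of two $M$ with $2\le M\le m/4$. Moreover $h_x=h_1^m$ and $h_y=h_2^m$ for some $h_1,h_2\in\F_q[x,y]$.
\end{prop}
\begin{proof}
By Lemma~\ref{key} with $j=m+1$, the polynomial $H^mH^{(m/2)}$ has the gap. Let $M\le m/4$ be a power of two. Taking the $M$-th derivative preserves the gap, because $\binom{l+M}{M}$ odd and $l<q$ imply $l+M<q$. Hence $H^mH^{(m/2+M)}$ has the gap. By Lemma~\ref{small}, $\deg_tH^{(m/2+M)}<2M\Delta<m\Delta$, so \eqref{gap} gives
\begin{align}
H^{(m/2+M)}=0,\qquad M=1,2,4,\dots,m/4.\label{mixed}
\end{align}

Assume by contradiction that $H^{(M)}\ne0$ for some power of two $M$ with $2\le M\le m/4$, and take $M$ maximal. Put
\[
j=2m+1-2M,\qquad \nu=\frac{m}{2M},\qquad \Omega=(H^{\nu-1})^{(\nu-1)} .
\]
By \eqref{mixed} and the choice of $M$, we have $H^{(M+2Mi)}=0$ for $1\le i\le\nu-1$. The Leibniz rule therefore yields
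\[
G_j=\big(H\cdot(H^{\nu-1})^{2M}\big)^{(m-M)}=H^{(M)}\,\Omega^{2M}.
\]
Since $j\equiv1\pmod 4$, the polynomial $H^mH^{(M)}\Omega^{2M}$ has the gap.

Write $H^{(M)}=\sum_{a=0}^{2M-1}\l^aC_a$, where each $C_a$ is a polynomial in $x,y,z,t$ and $\l^{2M}$. Let $C$ be a non-zero $C_a$ and put $c=\deg_tC$. By Lemma~\ref{small}, $c<2M\Delta$. Both $H^m$ and $\Omega^{2M}$ involve $\l$ only through $\l^{2M}$, so $H^mC\,\Omega^{2M}$ has the gap. Multiplying by $C^{\nu-1}$, we see that $H^mC^\nu\,\Omega^{2M}$ contains no power $t^l$ with
\begin{align}
me+(\nu-1)c\le l<q.\label{range}
\end{align}
Now $H^mC^\nu$ involves $\l$ only through $\l^m$. By (H3), the only term of $\Omega^{2M}$ in which the exponent of $\l$ is $\equiv m-2M\pmod m$ is $\l^{m-2M}$. Hence $H^mC^\nu$ contains no power $t^l$ in the range \eqref{range}. But its degree is $me+\nu c$, which is less than $me+m\Delta=q$ and so lies in that range. This contradiction proves the first statement.

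Next we show that $h_{xy}=0$. If $m\ge8$, this follows from $H^{(2)}=0$ and (H2). Let $m=4$. By \eqref{mixed}, all derivatives of $h$ of order three are zero, so its three derivatives of order two are squares. Therefore the terms of $H^{(2)}$ in which the exponent of $\l$ is $\equiv2\pmod4$ add up to $\l^2F$, where $F=h_{xy}(x+t,y+\l^2t)$. Hence $H^4F$ has the gap. As $F=\partial H'/\partial y$, Lemma~\ref{small} gives $\deg_tF<2\Delta$, and $F=0$ by \eqref{gap}.

We have shown that the derivatives of $h$ of orders $2,4,\dots,m/4$ and $m/2+1$ are zero, and that $h_{xy}=0$. So if a monomial $x^ay^b$ of $h$ has an odd exponent, then $(a,b)\equiv(1,0)$ or $(0,1)\pmod m$. The second statement follows.
\end{proof}

\subsection{Bounds on the degree}

Put $d=\max\{\deg h_1,\deg h_2,0\}$. We substitute $\l=u^m$ and define
\[
\gamma=h_1+u+u^2h_2\in\F_q[x,y,u],\qquad \Gamma=\gamma(x+t,\,y+u^{2m}t,\,u).
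\]
Then $\gamma^m=h_x+u^m+u^{2m}h_y$ and $H'=\Gamma^m$. Moreover $\deg_t\Gamma=d$, since the contributions of $h_1$ and $h_2$ involve exponents of $u$ that are distinct modulo $2m$.

Write $H=A+tH'$, where $A$ involves only even powers of $t$. The polynomial $H'$ involves $t$ only through $t^m$, so the argument used for (H3) gives
\begin{align}
(H^{\nu-1})^{(\nu-1)}=(H')^{\nu-1},\qquad\nu\in\{m/2,m\}.\label{pure}
\end{align}

\begin{lemma}\label{jump}
We have $(m-2)d<\Delta\le(m-1)d\le B-1$. In particular $d\ge1$ and $m\le B$.
\end{lemma}
\begin{proof}
The first inequality follows from Lemma~\ref{small} {\em 2)} and \eqref{pure}.

Suppose that $(m-1)d<\Delta$. Then $G_{2m-1}=(H')^{m-1}$ has degree less than $m\Delta$. By Lemma~\ref{key} {\em 1)} and \eqref{gap}, every specialization of $H'$ with $\l$ regular is zero. This is impossible, because for given $x,y$ the constant term $h_x+\l+\l^2h_y$ of $H'$ vanishes for at most two values of $\l$. Hence $\Delta\le(m-1)d$, and so $d\ge1$.

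Finally $md+1\le e=2B-\Delta\le2B-(m-2)d-1$, which gives the last inequality.
\end{proof}

\begin{prop}\label{upper}
We have $e\le B+d$.
\end{prop}
\begin{proof}
In this proof degrees are taken with respect to $x,y,z$, unless stated otherwise. Put $\varepsilon=\max\{0,2e-3B\}$ and $\Xi=h\gamma^{m-1}$. By Lemma~\ref{jump}, $\deg\Xi<2B+d$ and $2d<B$.

Apply Lemma~\ref{glynn} with $j=2m-1$ and $N=q/2+m-1$. By \eqref{pure}, it reads
\[
\big([t^B]\,H\Gamma^{m-1}\big)^m=[t^{3q/2+m-2}]H^{2m-1}\qquad\mbox{for all }x,y,z,u\in\F_q .
\]
The left-hand side has degree less than $m(B+d)<q$. By (H1), the right-hand side has degree less than $m(2e-3B)<q$. So for each $u\in\F_q$ the two sides are equal as polynomials, and $[t^B]H\Gamma^{m-1}$ has degree at most $\varepsilon$. The summand $z+\l t$ of $H$ contributes only a constant to this coefficient, because $(m-1)d\le B-1$. Hence, if $\Xi^+$ denotes the sum of the terms of $\Xi$ of degree greater than $B+\varepsilon$, then
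\[
\sum_{b=0}^{B}u^{2mb}\,\partial^{(B-b,b)}\Xi^+=0\qquad\mbox{for all }u\in\F_q .
\]

The polynomial $\Xi^+$ has degree at most $2m-2$ in $u$, and $2mB=q$. After reduction modulo $u^q+u$, the summands with $b=0$ and $b=B$ involve only exponents of $u$ in $[0,2m-1]$. The summand with $0<b<B$ involves only exponents in $[2mb,2mb+2m-2]$. Therefore we obtain the polynomial identities
\begin{align}
\partial^{(B-b,b)}\Xi^+=0\quad(0<b<B),\qquad\nabla\Xi^+=0,\label{pencil}
\end{align}
where $\nabla=\partial^{(B,0)}+u\,\partial^{(0,B)}$.

Put $X=x^B$ and $Y=y^B$. By Lemma~\ref{digits} and the first part of \eqref{pencil},
\[
\Xi^+=X\,\Xi_{10}+Y\,\Xi_{01}+X^2\,\Xi_{20}+XY\,\Xi_{11}+Y^2\,\Xi_{02},
\]
where $\Xi_{10},\Xi_{01}$ have degree less than $B$ and $\Xi_{20},\Xi_{11},\Xi_{02}$ have degree less than $d$. Since $\nabla\Xi^+=\Xi_{10}+u\,\Xi_{01}+(uX+Y)\,\Xi_{11}$ is zero, we get $\Xi_{11}=0$ and $\Xi_{10}=u\,\Xi_{01}$. Multiplying $\Xi$ by $\gamma$, we find
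\[
h\,(h_x+u^m+u^{2m}h_y)=R+(uX+Y)\,\gamma\,\Xi_{01}+X^2\gamma\,\Xi_{20}+Y^2\gamma\,\Xi_{02},
\]
with $\deg R\le B+\varepsilon+d$.

Now apply $\nabla$. It commutes with multiplication by $uX+Y$, by $X^2$ and by $Y^2$, and it annihilates $\gamma\,\Xi_{20}$ and $\gamma\,\Xi_{02}$, which have degree less than $B$. Thus
\[
\nabla\big(h\,(h_x+u^m+u^{2m}h_y)\big)=\nabla R+(uX+Y)\,\nabla(\gamma\,\Xi_{01}).
\]
On the left, the coefficients of $u^m$ and $u^{m+1}$ are $\partial^{(B,0)}h$ and $\partial^{(0,B)}h$, which have degree less than $B$. On the right, every term of the second summand has degree at least $B$. Hence $\partial^{(B,0)}h$ and $\partial^{(0,B)}h$ have degree at most $\deg\nabla R\le\varepsilon+d$.

Arguing as for (H3), the coefficient of $u^{m-1}$ in $\gamma^{m-1}$ is $1$, so that of $u^{m-1}$ in $\Xi$ is $h$. By \eqref{pencil}, the remaining derivatives of $h$ of order $B$ have degree at most $\varepsilon$. Lemma~\ref{digits}, applied to a monomial of $h$ of degree $e$, now gives
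\[
e-B\le\varepsilon+d .
\]
If $\varepsilon>0$, this says $\Delta\le d$, contradicting Lemma~\ref{jump}. Hence $\varepsilon=0$ and the result follows.
\end{proof}

\begin{theorem}\label{main}
Let $\cO$ be an ovoid of $\PG(3,q)$, $q$ even, that is not an elliptic quadric, and let $f$ be its polynomial at any one of its points. Then there is a power of two $m$, with $2\le m\le\sqrt{q/2}$, such that
\[
\frac qm\le\deg f\le\frac{q-2}{m-1}.
\]
If $m\ge4$, then $f=xy+h_0^{2m}+x^2h_1^{2m}+y^2h_2^{2m}$ for some $h_0,h_1,h_2\in\F_q[x,y]$.
\end{theorem}
\begin{proof}
By Lemma~\ref{half}, $e\ge2$ and $\deg f=2e\ge2B=q/m$. If $m=2$, then $q=4B\ge8$ and the upper bound is Lemma~\ref{half}.

Let $m\ge4$. By Lemma~\ref{jump}, $2m^2\le2mB=q$. By Lemma~\ref{jump} and Proposition~\ref{upper},
\[
(m-1)e\le(m-1)B+B-1=q/2-1,
\]
which is the upper bound. Moreover $\Delta\ge B-d\ge B/2$, so $\deg_tH^{(m/2)}<2B\le m\Delta$. Lemma~\ref{key} with $j=m+1$ and \eqref{gap} give $H^{(m/2)}=0$. Together with Proposition~\ref{powers}, this shows that the derivatives of $h$ of orders $2,4,\dots,m/2$ are zero. Hence
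\begin{align}
h=h_0^m+xh_1^m+yh_2^m\label{shape}
\end{align}
for some $h_0\in\F_q[x,y]$, as required.
\end{proof}

\begin{remark}
The Tits ovoid \eqref{tits} has $m=\sqrt{q/2}$ and $\deg f=2m+2=(q-2)/(m-1)$. So it attains the upper bound on $m$ and the upper bound on $\deg f$.
\end{remark}

\section{Ovoids of low degree}\label{sec:low}

We keep the notation of the previous section. We first settle the case in which $m$ is as large as possible.

\begin{prop}\label{last}
If $m\ge4$, $q=2m^2$ and $e=m+1$, then $\cO$ is a Tits ovoid.
\end{prop}
\begin{proof}
For a vector or matrix $A$, let $A^{[m]}$ be obtained by raising its entries to the $m$-th power. Put $P=(x,y)$ and $v=(1,\l^2)$. By \eqref{shape}, there are a non-zero $2\times2$ matrix $A$ and $p_0,\dots,p_4\in\F_q$ such that
\begin{align}
h=P^{[m]}AP^T+p_1x^m+p_2y^m+p_3x+p_4y+p_0.\label{hform}
\end{align}
Hence $H=c_{m+1}t^{m+1}+c_mt^m+c_1t+c_0$, where
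\begin{align*}
&c_{m+1}=v^{[m]}Av^T,\\
&c_m=v^{[m]}AP^T+p_1+p_2\l^{2m},\\
&c_1=P^{[m]}Av^T+p_3+\l+p_4\l^2 .
\end{align*}
Consider a specialization with $\l$ regular, that is, with $c_{m+1}\ne0$. Up to an additive constant,
\[
H=c_{m+1}(t+\theta_1)^m(t+\theta_2),\qquad \theta_1^m=c_1/c_{m+1},\quad \theta_2=c_m/c_{m+1}.
\]
Since $H$ is a permutation, $\theta_1=\theta_2$. In other words,
\begin{align}
c_m^m=c_{m+1}^{m-1}\,c_1.\label{perm}
\end{align}

Let $A^*$ be the transpose of $A^{[m]}$. Comparing the terms of \eqref{perm} that depend on $P$, and using $\l^{2m^2}=\l$, we obtain
\[
A^*(1,\l)^T=c_{m+1}^{m-1}\,A\,(1,\l^2)^T .
\]
So $\det\big(A^*(1,\l)^T,\,A(1,\l^2)^T\big)$ vanishes at every regular $\l$. It has degree at most three in $\l$, hence it is zero. Its four coefficients are the determinants formed by a column of $A^*$ and a column of $A$. Therefore $A$ and $A^*$ have rank one and the same column space. It follows that $P^{[m]}AP^T$ is a non-zero multiple of $\ell^{m+1}$, for some linear form $\ell$ in $x,y$. Since $\gcd(m+1,q-1)=1$, we may take it to be $\ell^{m+1}$.

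An element of $\SL(2,q)$ acting on $(X_2,X_3)$ preserves $U_4$ and $\cW(3,q)$, and changes $xy$ by the square of a linear form. So it preserves the form \eqref{hform}, and we may assume that $\ell=x$. Then $c_{m+1}=1$ and \eqref{perm} becomes
\[
p_1^m+p_2^m\l=p_3+\l+p_4\l^2\qquad\mbox{for all }\l\in\F_q .
\]
Thus $p_2=1$, $p_3=p_1^m$ and $p_4=0$. Up to an additive constant, $h=(x+p_1)^{m+1}+y^m$. Putting $x'=x+p_1$ and $\sigma=2m=\sqrt{2q}$, we find that $f$ differs from $x'y+x'^{\,\sigma+2}+y^\sigma$ by an affine function. Hence $\cO$ is projectively equivalent to \eqref{tits}.
\end{proof}

\begin{theorem}\label{class}
Let $q\ge16$ be even. If an ovoid of $\PG(3,q)$ has degree at most $q^{2/3}$ at one of its points, then it is an elliptic quadric or a Tits ovoid.
\end{theorem}
\begin{proof}
By Lemma~\ref{half} we may assume that $e\ge2$. From $2B\le\deg f\le q^{2/3}$ and $q=2mB$ we get $2B\le m^2$. Hence $m^3\ge q\ge16$, and so $m\ge4$. By Lemma~\ref{jump}, $B/m$ is a positive integer, and it is at most $m/2$.

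By Lemma~\ref{jump} and Proposition~\ref{upper},
\begin{align}
B-d\le\Delta\le(m-1)d\le B-1.\label{chain}
\end{align}
The first two inequalities give $d\ge B/m$. The last gives $d\le B/m$, since $(m-1)(B/m+1)\ge B$. Therefore $d=B/m$, the first two inequalities of \eqref{chain} are equalities, and $e=B+d$.

By \eqref{shape}, every monomial of $h$ has degree $\equiv0$ or $1\pmod m$. As $m$ divides $B$ and $1\le d\le m/2$, we conclude that $d=1$. Thus $B=m$, $q=2m^2$ and $e=m+1$, and Proposition~\ref{last} applies.
\end{proof}

\begin{cor}
If $q\ge16$ is an even square, then an ovoid of $\PG(3,q)$ that is not an elliptic quadric has degree greater than $q^{2/3}$ at each of its points.
\end{cor}

\begin{remark}
Theorem~\ref{main} alone does not give a larger exponent in Theorem~\ref{class}. For $q=2m^3$, the polynomial $f=xy+h^2$ with $h=x^{m^2+m+1}+y^{m^2}$ has the degree and the form allowed by Theorem~\ref{main}, and its degree is of order $q^{2/3}$. Apart from the permutation property, our proofs use Lemma~\ref{glynn} only for $j<2m$. Larger values of $j$ are the natural source of further restrictions.
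\end{remark}

\end{document}
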